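# On Expected Polynomial Time, Implicitly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an implicit characterization of expected polynomial time. To a minimal language of bounded loops we add one operator: an unbounded loop which may go past its $i$-th iteration only if an independent copy of itself stops within $i$ iterations. Whatever its body is, such a loop executes it at most four times on average. Under a decidable affine type discipline, every program runs in expected polynomial time, with a bound that can be read off its syntax. Conversely, every family of distributions which can be sampled in expected time $O(n^k)$ is sampled *exactly*, in the Las Vegas sense, by a program with at most $k$ nested loops over the input. Further repetition makes the probability of failure exponentially small. Without types, the language captures Levin's polynomial time on average. We finally show that some language with computable bounds captures expected polynomial time with no failure at all if and only if $\mathbf{TFZPP}$ has a complete problem.

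## Introduction

Many randomized algorithms are efficient only on average. This is true of rejection sampling and of most exact sampling methods. It is also true of the simulators used in cryptography [GK96], where worst-case polynomial time is provably insufficient for some purposes [BL04]. Expected polynomial time is thus a basic notion of feasibility, and also a notoriously fragile one [Gol10, Klo21].

Implicit computational complexity describes complexity classes by programming languages in which no resource bound is mentioned. Deterministic polynomial time has many such descriptions [BC92, Lei95, Hof03, KN04]. Several exist for probabilistic polynomial time [DZ14, DP15, DG26], but they all bound the length of *every* run. Breuvart, Dal Lago and Herrou [BDH21] studied calculi whose runs can be arbitrarily long, obtained by adding sampling operators to Gödel's $\mathbb T$. They observed that having a finite expected running time is not a compositional property, and they singled out a characterization of *expected* polynomial time as the most exciting direction opened by their work.

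The closest result we know of is due to Avanzini, Dal Lago and Ghyselen [ADG19], whose refinement type system is extensionally complete for average polynomial time. Its derivations, however, contain explicit ranking functions, whose validity has to be proved. Automatic analyses such as [WKH20] infer bounds on expected costs, but do not aim at capturing a class. Is there a language in which a syntactic check guarantees expected polynomial time, and in which every such computation can be carried out?

We first have to say what carrying out a computation means. A probabilistic machine computes a *random function*, which maps each input to a distribution of outputs. We use the Las Vegas observation of [BDH21], extended from functions to random functions. A program may report failure, with probability at most $\frac12$, and its output conditioned on success must have exactly the required distribution. The condition on failure plays no role in bounding the running time, and it disappears if an exponentially small statistical error is accepted.

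With this convention the answer is positive. Our contributions are the following.

- In Section 2 we introduce a first-order calculus $\mathbb W$, built around an operator we call the *witnessed loop*, together with an affine type discipline. Every typable program runs in expected polynomial time.
- In Section 3 we prove the converse, degree by degree: typable programs of degree at most $k$ represent exactly the random functions computable in expected time $O(n^k)$. To our knowledge, this is the first implicit characterization of expected polynomial time.
- In Section 4 we show that the untyped calculus captures polynomial time on average in the sense of Levin [Lev86].
- Section 5 explains why the result has this form. Counters drawn from fixed distributions cannot replace the witnessed loop. Moreover, failure can be avoided, in any language with computable bounds, precisely when $\mathbf{TFZPP}$ has a complete problem.

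## 1. Clocking an Expectation, Informally

A worst-case bound is enforced by a clock, but a bound on the mean is not. A machine with mean running time $p$ may run for $t$ steps with probability about $p/t$, so a polynomial cutoff can discard a noticeable part of its behaviour. Worse, no prefix of a single run distinguishes an efficient machine which is being unlucky from one which never halts.

The way out is to ask for independent evidence. Consider an ordinary loop, let $R$ be its number of iterations, and put $s_i=\Pr[R>i]$. If the loop has not finished after $i$ iterations, its witnessed version starts a fresh copy of the whole loop, called a *witness*, and allows it $i$ iterations. If the witness finishes, the original loop goes on. Otherwise it gives up.

The loop is unfinished after $i$ iterations with probability $s_i$, and the $i$-th witness lets it down with the *same* probability. The $i$-th witness is therefore launched with probability
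$$s_i\prod_{h<i}(1-s_h).$$
This is also the probability that, in an infinite sequence of witnesses, the $i$-th is the first to fail. These numbers thus sum to at most $1$, whatever the loop is. A similar cancellation, between the probability of an event and the time needed to see it again, underlies the analysis of rewinding simulators [GK96]. On the other hand, the loop gives up with probability at most $\sum_{i\ge1}s_i=\mathbb E[R]-1$. For an efficient machine this is small, provided each iteration performs a large enough block of steps.

One problem remains. Long runs meet more witnesses than short ones, so the output is biased: a run survives with a probability $a$ which depends on its length and which we cannot compute. We can, however, toss a coin of bias $a$ by simulating the witnesses again. It then suffices to accept the run with probability $\kappa/a$, for a constant $\kappa$. This is a Bernoulli factory problem [KO94, NP05], with the additional constraint that the factory must itself be typable.

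## 2. The Full Calculus $\mathbb W$

Programs act on *stacks* $X,Y,\dots$, which hold binary words, in the style of [KN04]. They can also iterate over read-only *counters* $u,v,i,\dots$, which hold positive integers. A distinguished counter $n$ has value $|x|+2$, where $x$ is the input. The grammar is
$$
\begin{aligned}
P,Q::=\ &\mathtt{skip}\mid \mathtt{push}_0\,X\mid \mathtt{push}_1\,X\mid \mathtt{pop}\,X\,(P_\varepsilon,P_0,P_1)\mid P;Q\mid P\oplus Q\\
\mid\ &\mathtt{for}\ u\ \mathtt{do}\ P\mid \mathtt{repeat}_i\ P\ \mathtt{until}\ X\ \mathtt{as}\ u\ \mathtt{in}\ Q .
\end{aligned}
$$
The last construct is the witnessed loop. It binds its *index* $i$ in the body $P$, and it binds $u$ in the continuation $Q$. Bound counters are taken distinct from each other and from $n$. A program is *closed* if it has no free counter other than $n$.

Typing judgments have the form $\Delta\vdash P$, where $\Delta$ is a finite set of counters not containing $n$. The programs $\mathtt{skip}$ and $\mathtt{push}_b\,X$ are typable in every $\Delta$. The constructs $\mathtt{pop}$, sequencing, $\oplus$ and $\mathtt{for}\ n$ are typable in $\Delta$ whenever their immediate subprograms are. The remaining rules are
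$$
\frac{\Delta\vdash P}{\Delta\uplus\{u\}\vdash \mathtt{for}\ u\ \mathtt{do}\ P}
\qquad\qquad
\frac{\Delta\vdash P\qquad \Delta\uplus\{u\}\vdash Q}{\Delta\vdash \mathtt{repeat}_i\ P\ \mathtt{until}\ X\ \mathtt{as}\ u\ \mathtt{in}\ Q}.
$$
In other words, indices are not used, and two $\mathtt{for}$ loops over the same counter are never nested unless that counter is $n$. A closed program is *typable* if $\emptyset\vdash P$, which is clearly decidable. The *degree* of a program is the greatest number of nested $\mathtt{for}\ n$ loops in it.

### 2.1. Operational Semantics

A *store* assigns a word to each stack. The program $\mathtt{pop}\,X\,(P_\varepsilon,P_0,P_1)$ runs $P_\varepsilon$ if $X$ is empty. Otherwise it removes the top symbol $b$ and runs $P_b$. The program $P\oplus Q$ runs $P$ or $Q$, each with probability $\frac12$, and $\mathtt{for}\ u\ \mathtt{do}\ P$ runs $P$ exactly $u$ times.

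Suppose a witnessed loop is entered with store $\sigma$. A *copy* of the loop starts from $\sigma$ and executes $P$ repeatedly, with the index equal to $1,2,\dots$. It *finishes* as soon as an execution leaves $X$ empty. Different copies use independent coins and separate stores. One of them is the *main copy*, and round $j=1,2,\dots$ goes as follows.

1. The main copy performs its $j$-th iteration. If it finishes, the loop is exited.
2. Otherwise a new copy, the $j$-th *witness*, runs until it finishes or has performed $j$ iterations. If it has not finished, the loop *gives up* and is exited. If it has, the next round begins.

On exit, $Q$ runs on the store of the main copy. The value of $u$ is the total number of executions of $P$, those of the witnesses included. Notice that $Q$ can tell whether the loop gave up by testing $X$.

The *cost* of a run is the number of $\mathtt{skip}$, $\mathtt{push}$, $\mathtt{pop}$ and $\oplus$ instructions it executes, including those of witnesses. It is always at least $1$. A closed program is started with $x$ on a stack $I$ and all other stacks empty. We write $[\![P]\!](x)$ for the distribution of the final content of a stack $O$.

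**Example 2.1.** Suppose $X$ holds one symbol. With body $\mathtt{skip}$, the ordinary loop diverges, while the witnessed loop gives up in the first round. With a body which pushes on $X$ or pops from it with equal probability, the ordinary loop is a symmetric random walk, which terminates almost surely but has infinite expected length. We will see that its witnessed version has finite expected length.

### 2.2. Positive Almost-Sure Termination

Everything rests on the following lemma.

**Lemma 2.2.** *Suppose the body of a witnessed loop terminates almost surely from every store and for every index. Then the total number $U$ of its executions satisfies $\mathbb E[U]\le4$.*

*Proof.* Let $R\in\{1,2,\dots,\infty\}$ be the number of iterations a copy needs in order to finish. Put
$$s_j=\Pr[R>j],\qquad \pi_j=\prod_{1\le h<j}(1-s_h),\qquad p_j=s_j\pi_j=\pi_j-\pi_{j+1}.$$
By telescoping, $\sum_{j\ge1}p_j\le1$ and $\sum_{j>h}p_j\le\pi_{h+1}$. By independence of the copies, round $j$ is entered with probability $s_{j-1}\pi_j$, and the $j$-th witness is launched with probability $p_j$.

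The expected number of iterations of the main copy is
$$\sum_{j\ge1}s_{j-1}\pi_j=1+\sum_{h\ge1}s_h\pi_{h+1}\le1+\sum_{h\ge1}p_h\le2 .$$
Once launched, the $j$-th witness performs $\mathbb E[\min(R,j)]=1+\sum_{1\le h<j}s_h$ iterations on average. The witnesses together thus contribute
$$\sum_{j\ge1}p_j\Big(1+\sum_{1\le h<j}s_h\Big)\le1+\sum_{h\ge1}s_h\pi_{h+1}\le2 .\qquad\square$$

We associate with each program $P$ a polynomial $B_P(n)$.

- It is $1$ for $\mathtt{skip}$ and $\mathtt{push}$.
- For $\mathtt{pop}$, $\oplus$ and sequencing, it is $1$ plus the sum of the polynomials of the immediate subprograms.
- It is $nB_P$ for $\mathtt{for}\ n\ \mathtt{do}\ P$, and $B_P$ for $\mathtt{for}\ u\ \mathtt{do}\ P$ when $u\ne n$.
- It is $4B_P+4B_Q$ for a witnessed loop with body $P$ and continuation $Q$.

The degree of $B_P$ is that of $P$. We write $\|\Delta\|$ for the product of the values of the counters in $\Delta$.

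**Theorem 2.3.** *If $\Delta\vdash P$, then from every store the expected cost of $P$ is at most $B_P(n)\cdot\|\Delta\|$.*

*Proof.* By induction on the derivation. Since the bound does not depend on the store, all cases but that of the witnessed loop follow from linearity of expectation.

In that case the body $P$ terminates almost surely by the induction hypothesis, so Lemma 2.2 applies. Whether a $j$-th execution of $P$ takes place is determined by the previous ones. Given those, its expected cost is at most $B_P\|\Delta\|$. All executions together therefore cost at most
$$\sum_j\Pr[U\ge j]\,B_P\|\Delta\|\le4B_P\|\Delta\|$$
on average. Given the outcome of the loop, the expected cost of $Q$ is at most $B_Q\|\Delta\|\,U$, and the mean of this is at most $4B_Q\|\Delta\|$. $\square$

### 2.3. Mapping to Turing Machines

By a *machine* we mean a multitape Turing machine with a fair coin, or a machine with a finite control, a fair coin and finitely many stacks. The two models simulate each other with a constant factor of overhead. We write $T_M(x)$ for the running time of $M$ on $x$. Expectations are not preserved by superlinear simulations, so we have to check that our costs are realistic up to a constant.

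**Lemma 2.4.** *From a closed program $P$ one can compute a machine $M_P$ and a constant $C$ such that $M_P$ simulates each run of $P$, with the same probability and the same output, in at most $C\cdot(\mathrm{cost}+n)$ steps.*

*Proof.* Counters are kept in unary. A $\mathtt{for}$ loop begins by copying its counter, which takes time proportional to its number of iterations. The only difficulty is that witnesses start from a store which we cannot afford to copy.

We therefore build, by induction on programs, stack machines which work on $2^d$ identical replicas of the store, for any sufficiently large $d$, and which leave the replicas identical. Elementary instructions are applied to all replicas.

For a witnessed loop, the replicas are split into two halves. The main copy runs on the first half and the witnesses on the second. Every push or pop performed on a half is recorded on a log belonging to that half. When a witness stops, its log is popped and undone, which restores the entry store. On exit, the log of the main copy is reversed and replayed on the second half, so that all replicas agree again.

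To limit the $j$-th witness to $j$ iterations, we move one symbol per iteration off the unary round number, and move these symbols back afterwards. Maintaining and erasing the indices and $u$ takes constant amortized time per execution of the body.

Each construct thus multiplies the time of its subprograms by a constant. Replicating the input takes time $O(n)$. $\square$

**Corollary 2.5.** *A typable program of degree at most $k\ge1$ can be run in expected time $Cn^k$, where $C$ is computable from the program.*

### 2.4. Observations and Fragments: a Roadmap

A *random function* $\mu$ maps each binary word $x$ to a probability distribution $\mu(x)$ on binary words. We write $\mathbf{EPT}_k$ for the class of random functions computed by a machine $M$ with $\mathbb E[T_M(x)]=O(n^k)$. We put $\mathbf{EPT}=\bigcup_k\mathbf{EPT}_k$.

**Definition 2.6.** A closed program $P$ *represents* $\mu$ if for every $x$ there is a *success probability* $\lambda(x)\ge\frac12$ such that
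$$[\![P]\!](x)(1y)=\lambda(x)\cdot\mu(x)(y)\ \text{ for all }y,\qquad [\![P]\!](x)(\varepsilon)=1-\lambda(x).$$

We can now state the main result.

**Theorem 2.7.**

1. *For every $k\ge1$, a random function is in $\mathbf{EPT}_k$ if and only if it is represented by a typable program of degree at most $k$.*
2. *For every $r\geq 1$, every $\mu\in\mathbf{EPT}$ is represented by a typable program with success probability at least $1-2^{-n^r}$.*

By Corollary 2.5, $[\![P]\!]\in\mathbf{EPT}$ for every typable $P$. By the second point, after popping the leading $1$, every $\mu\in\mathbf{EPT}$ is within statistical distance $2^{-n^r}$ of some such $[\![P]\!]$. Up to exponentially small error, then, the characterization involves no semantic condition.

The typable programs sit between two other natural fragments. Programs without witnessed loops compute exactly the worst-case polynomial-time random functions, by Lemma 2.4 and Lemma 3.1 below. The full calculus is studied in Section 4.

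## 3. Completeness

This section proves Theorem 2.7. We first collect three ingredients and then combine them in one program.

### 3.1. From Machines to Programs

**Lemma 3.1.** *Let $S$ be a stack machine, let $C,k\ge1$ be integers, and let $u_1,\dots,u_r$ be distinct counters other than $n$, with $r\geq 0$. There is a program of degree $k$, without witnessed loops and typable in any context containing $u_1,\dots,u_r$, which performs the next $Cn^ku_1\cdots u_r$ transitions of $S$, idling once $S$ has halted.*

*Proof.* Keep the control state of $S$ on an additional stack. One transition is then a loop-free program. Put $C$ copies of it inside $k$ loops over $n$ and one loop over each $u_j$. $\square$

From now on we may therefore describe a subprogram as a machine, provided its worst-case running time is $O(n^ku_1\cdots u_r)$. The value of a counter can be made available to this machine by first pushing it on a stack in unary.

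### 3.2. Counters with Heavy Tails

The Bernoulli factory will need a random time budget whose distribution is known exactly and has polynomial tails.

**Lemma 3.2.** *There are a loop-free program $\mathtt{Walk}$, an initial store and a constant $\gamma>0$ with the following property. The witnessed loop with body $\mathtt{Walk}$ gives up in round $t$ with a probability $\gamma_t\ge\gamma\,(t+1)^{-6}$, which is a rational number computable in time polynomial in $t$. The number of rounds can be read from the final store.*

*Proof.* Three stacks, and the guard, initially hold one symbol each. The body pushes on or pops from each of the three stacks, independently and with equal probability. It adds a mark to a tally, and it empties the guard if one of the three stacks is empty.

By the reflection principle, one walk survives $t$ steps with probability $w_t=\binom{t}{\lfloor t/2\rfloor}2^{-t}$. For $t\ge1$ we have
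$$\tfrac1{t+1}\le w_t\le\min\big(\tfrac12,\,t^{-1/2}\big).$$
In the notation of Lemma 2.2, $s_t=w_t^3$. Hence $s_t\le\frac18$ and $\sum_t s_t<\infty$, so $\gamma=\prod_{t\ge1}(1-s_t)$ is positive. The loop gives up in round $t$ with probability $\gamma_t=s_t^2\pi_t\ge\gamma\,(t+1)^{-6}$. $\square$

If we run $L$ such loops independently, they all give up in round $t$ with probability
$$\omega_t=\gamma_t^L .$$
In that event their counters $v_1,\dots,v_L$ are all at least $t$, so Lemma 3.1 provides $t^L$ steps of computation.

### 3.3. Inverting a Coin

We now turn a coin of unknown bias $a$ into one of bias $\kappa/a$. The number of tosses is chosen in advance, according to the weights $\omega_t$. The construction combines two known ideas: averaging over permutations of the tosses, as in [NP05], and sampling one term of a series, as in [RG15].

We use Hoeffding's inequality [Hoe63]. Suppose $N$ bits are drawn either independently with mean $p$, or without replacement from a population with mean $p$. Then their average exceeds $p+\eta$ with probability at most $e^{-2\eta^2N}$.

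**Lemma 3.3.** *There are an integer $L\ge5$, a constant $0<\kappa<1$ and functions $d_t:\{0,1\}^{t^5}\to[0,1]$, for $t\geq 1$, with the following properties.*

1. *The value of $d_t$ is a dyadic rational whose binary expansion can be computed in time $O(t^L)$.*
2. *If $\xi_1,\xi_2,\dots$ are independent bits with $\Pr[\xi_j=1]=a>0$, then*
$$\sum_{t\ge1}\omega_t\,\mathbb E\big[d_t(\xi_1,\dots,\xi_{t^5})\big]\le\frac\kappa a,$$
*with equality if $a\ge\frac34$.*

*Proof.* Put $N_t=t^5$ and $\theta_t=\frac14+\frac1{4t}$. Let $F_t$ be the number of zeros among the first $N_t$ bits. Let $J$ be the least $t$ with $F_t\le\theta_tN_t$, or $\infty$ if there is none. Let $W$ be the position of the first $1$, so that $\mathbb E[W]=1/a$.

*A series for $1/a$.* If $J=t$ then $W\le N_t$, so $W\cdot\mathbf 1_{J=t}$ is a function of the first $N_t$ bits. Let $Z_t$ be the average of this function over all words of length $N_t$ with exactly $F_t$ zeros. Given $F_t$, all these words are equally likely. Therefore
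$$\sum_t\mathbb E[Z_t]=\mathbb E[W\cdot\mathbf 1_{J<\infty}]\le\frac1a. \tag{1}$$
If $a\ge\frac34$, Hoeffding's inequality gives $\Pr[J>t]\le e^{-t^3/8}$. Then $J$ is almost surely finite and (1) is an equality.

*The terms are uniformly small.* We claim that, for all values of the bits,
$$0\le Z_t\le t^5\exp\Big(-\frac{(t-1)^3}{8t^2}\Big). \tag{2}$$
This is clear for $t=1$. It is also clear if $F_t>\theta_tN_t$, because then $Z_t=0$. In the remaining case, take a uniformly random word with $F_t$ zeros. Its first $N_{t-1}$ bits are drawn without replacement from a population in which the fraction of zeros is at most $\theta_t$. The event $J=t$ requires their fraction of zeros to exceed $\theta_{t-1}=\theta_t+\frac1{4t(t-1)}$. Hoeffding's inequality and $W\le N_t$ give (2).

*Rounding.* Fix any $L$ for the moment. The bound (2) decays exponentially, while $\omega_t\ge\gamma^L(t+1)^{-6L}$. So there is a rational $0<\kappa<1$ such that $\kappa Z_t\le\omega_t/2$ for all $t$ and all values of the bits. Let $b_t$ be the least integer with $2^{-b_t}\le\omega_{t+1}/2$.

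Put $r_0=0$. Inductively, let $d_t$ be the largest multiple of $2^{-b_t}$ with $\omega_td_t\le r_{t-1}+\kappa Z_t$, and put
$$r_t=r_{t-1}+\kappa Z_t-\omega_td_t .$$
Both $d_t$ and $r_t$ depend only on the first $N_t$ bits. We have $0\le r_t<2^{-b_t}\le\omega_{t+1}/2$, and hence $0\le d_t\le1$. Since $\omega_t\to0$, the remainders tend to $0$, so
$$\sum_t\omega_td_t=\kappa\sum_tZ_t$$
for every sequence of bits. Taking expectations and using (1) proves the second point.

*Running time.* For each possible value of $W$, the words with $J=t$ and a given number of zeros can be counted by dynamic programming over the position and the number of zeros read so far. So $Z_t$ is computable in time polynomial in $t$. The number $\omega_t$ has $O(Lt^2)$ bits, and $r_t$ is obtained from $O(t)$ rationals of polynomial size. Hence $d_t$ is computable in time $O(t^{L_0})$, where the hidden constant depends on $L$ but the exponent $L_0$ does not. We choose $L=\max(L_0,5)$. $\square$

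### 3.4. The Encoding

The next statement holds for every machine, efficient or not.

**Proposition 3.4.** *Let $M$ be a stack machine, let $C,k\ge1$ be integers, and put $c=Cn^k$. There is a typable program $A$ of degree $k$ which outputs either $\varepsilon$ or a word starting with $1$, and such that for every $x$ and $y$*
$$[\![A]\!](x)(1y)=\sum_{\tau\ge1}\varphi_x(\tau)\cdot\Pr[M\text{ halts on }x\text{ in exactly }\tau\text{ steps with output }y].$$
*Here $0\le\varphi_x(\tau)\le\kappa$, and $\varphi_x(\tau)=\kappa$ whenever $\mathbb E[\min(T_M(x),\tau)]\le c/8$. Moreover, $A$ leaves $x$ on $I$ and leaves all stacks other than $I$ and $O$ empty.*

*Proof.* Write $T=T_M(x)$. The program $A$ is the following, where the unused indices are omitted:
$$
\begin{aligned}
&\mathtt{Init};\\
&\mathtt{repeat}\ \mathtt{Block}\ \mathtt{until}\ X\ \mathtt{as}\ u\ \mathtt{in}\\
&\mathtt{repeat}\ \mathtt{Walk}_1\ \mathtt{until}\ Y_1\ \mathtt{as}\ v_1\ \mathtt{in}\ \cdots\ \mathtt{repeat}\ \mathtt{Walk}_L\ \mathtt{until}\ Y_L\ \mathtt{as}\ v_L\ \mathtt{in}\\
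&\mathtt{Decide}.
\end{aligned}
$$
The programs $\mathtt{Walk}_j$ are copies of $\mathtt{Walk}$ on disjoint stacks. The program $\mathtt{Init}$ prepares their initial stores and the initial configuration of $M$, and puts one symbol on $X$. The program $\mathtt{Block}$ performs $c$ steps of $M$, adds a mark to a tally, and empties $X$ if $M$ has halted. A copy of the first loop thus needs $R=\lceil T/c\rceil$ iterations.

*The test.* Let $R_1,R_2,\dots$ be independent and distributed as $R$. For $m\ge1$, let $a_m$ be the probability of the event
$$R_j\le j\ \text{ for all }1\le j<m,\qquad\text{and}\qquad\sum_{1\le j<m}R_j\le2m. \tag{3}$$
A machine can toss a coin of bias $a_m$ in worst-case time $O(cm)$. It simulates fresh runs of $M$ one after the other, on separate stacks, and stops as soon as one of the conditions in (3) is violated.

*The program $\mathtt{Decide}$.* Let $m$ be the tally of the first loop. The program does the following.

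1. It rejects unless the main copy of the first loop has finished, $u\le3m$, and the other $L$ loops have all given up in the same round $t$.
2. It tosses $t^5$ coins of bias $a_m$, applies $d_t$ to the outcomes, and accepts with the resulting probability.
3. If it accepts, it writes $1y$ on $O$, where $y$ is the output of $M$ in the main copy. In all cases it erases the working stacks.

The first step takes time $O(u+\sum_jv_j)$. The second takes time $O(cmt^5+t^L)$, where $m\le u$ and $t\le v_j$ for every $j$. The third takes time $O(cu+\sum_jv_j)$, plus the time needed to erase what the second has written. The total is $O(n^ku\,v_1\cdots v_L)$. By Lemma 3.1, $A$ is typable and has degree $k$.

*The weight of a run.* Fix a run of $M$ which halts in $\tau$ steps, and put $m=\lceil\tau/c\rceil$. Suppose the coins of the main copy are those of this run. The main copy finishes exactly when its witnesses satisfy the first condition in (3), and then $u=m+\sum_{j<m}R_j$. So it finishes with $u\le3m$ with probability exactly $a_m$.

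The other loops and the tosses of step 2 use fresh coins. The run is therefore accepted with probability
$$\varphi_x(\tau)=a_m\sum_{t\ge1}\omega_t\,\mathbb E[d_t],$$
where the arguments of $d_t$ are independent bits of bias $a_m$. This is $0$ if $a_m=0$. Otherwise, by Lemma 3.3, it is at most $\kappa$, and it equals $\kappa$ if $a_m\ge\frac34$.

*A lower bound on $a_m$.* Put $\delta=\sum_{1\le j<m}\Pr[R>j]$. Since $\Pr[R>j]=\Pr[T>cj]$ and $c(m-1)<\tau$, we have
$$c\,\delta\le\sum_{0\le h<c(m-1)}\Pr[T>h]\le\mathbb E[\min(T,\tau)].$$
By the union bound, the first condition in (3) fails with probability at most $\delta$. Each variable $\min(R_j,j)-1$ with $j<m$ is nonnegative and has mean at most $\delta$. By Markov's inequality, their sum exceeds $m$ with probability at most $\delta$. Outside these two events (3) holds, so
$$a_m\ge1-2\delta. \tag{4}$$
If $\mathbb E[\min(T,\tau)]\le c/8$, then $\delta\le\frac18$ and $a_m\ge\frac34$. $\square$

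*Proof of Theorem 2.7.* Suppose a typable program of degree at most $k$ represents $\mu$. Run it until it succeeds, and remove the leading $1$ from its output. The result has distribution $\mu(x)$, and at most two attempts are needed on average. By Corollary 2.5 and Wald's identity, $\mu\in\mathbf{EPT}_k$.

Conversely, let $M$ compute $\mu$, with $\mathbb E[T_M(x)]\le Cn^k/8$. Proposition 3.4 gives
$$[\![A]\!](x)(1y)=\kappa\cdot\mu(x)(y)$$
for all $x$ and $y$. Now execute $q$ times the program which runs $A$ if $O$ is empty and does nothing otherwise. It outputs $1y$ with probability $(1-(1-\kappa)^q)\cdot\mu(x)(y)$. A large enough constant $q$ proves the first point, without changing the degree. Taking $q$ to be a large enough constant times $n^r$ proves the second. $\square$

Proposition 3.4 also applies to machines which are efficient only outside a rare event. Running times of this kind arise in the analysis of zero-knowledge simulators [Klo21]. As usual, a function is *negligible* if it decays faster than every inverse polynomial.

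**Corollary 3.5.** *Let $M$ compute $\mu$, let $p$ be a polynomial, and let $\eta>0$ be a negligible function, not necessarily computable. Suppose that for every $x$ there is an event $H$ with $\Pr[H]\ge1-\eta(n)$ and $\mathbb E[T_M(x)\cdot\mathbf 1_H]\le p(n)$. Then $\mu$ is within negligible statistical distance of $[\![P]\!]$ for some typable $P$, and hence of a member of $\mathbf{EPT}$.*

*Proof.* Take $c\ge16p$ and put $\tau^*=p/\eta$. For $\tau\le\tau^*$ we have $\mathbb E[\min(T,\tau)]\le p+\eta\tau\le c/8$, so $\varphi_x(\tau)=\kappa$. Moreover, $\Pr[T>\tau^*]\le2\eta$ by Markov's inequality.

The subdistribution $y\mapsto[\![A]\!](x)(1y)/\kappa$ thus lies below $\mu(x)$ and has mass at least $1-2\eta$. Its normalization is therefore within distance $2\eta$ of $\mu(x)$. Repeating $A$ up to $n$ times makes failure negligible, and it remains to pop the leading $1$. $\square$

## 4. The Untyped Calculus

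The class $\mathbf{EPT}$ is sensitive to the machine model, since the square of an integrable running time need not be integrable. Levin's notion [Lev86] avoids this. Let $\mathbf{APT}$ be the class of random functions computed by a machine $M$ such that $\mathbb E[T_M(x)^{1/e}]$ is polynomially bounded for some integer $e\geq 1$. In $\mathbb W$, the difference between the two classes is exactly the type discipline.

**Lemma 4.1.** *Let $P$ be a program whose free counters are in $\Delta\cup\{n\}$, and put $N=n\|\Delta\|$. There is an integer $e\geq 1$, depending only on $P$, such that $\mathbb E[\mathrm{cost}^{1/e}]\le N^e$ from every store.*

*Proof.* By induction on $P$. Since costs are at least $1$ and $N\ge2$, the claim is preserved when $e$ is increased. All cases but that of the witnessed loop follow from the subadditivity of $z\mapsto z^{1/e}$.

For a witnessed loop, take an $e$ which works for both the body and the continuation. Let $C_j$ be the cost of the $j$-th execution of the body, counting all copies, and let $C'$ be the cost of the continuation. The index of the $j$-th execution is at most $j$. Given the past, $C_j^{1/e}$ therefore has mean at most $(Nj)^e$, and $C'^{\,1/e}$ has mean at most $(NU)^e$. Put
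$$V=\sum_{j\le U}j^{-e}C_j^{1/e}+U^{-e}C'^{\,1/e}.$$
As in Theorem 2.3, Lemma 2.2 gives $\mathbb E[V]\le5N^e$. Now $\mathrm{cost}^{1/e}\le U^eV$, so
$$\mathrm{cost}^{1/(e(e+1))}\le\max(U,V).$$
The right-hand side has mean at most $4+5N^e\le N^{e+4}$. $\square$

**Theorem 4.2.** *A random function is in $\mathbf{APT}$ if and only if it is represented by a closed program of $\mathbb W$.*

*Proof.* Suppose a closed program represents $\mu$, and run it until it succeeds. Lemmas 2.4 and 4.1, subadditivity and Wald's identity give $\mu\in\mathbf{APT}$.

Conversely, let $M$ compute $\mu$ with $\mathbb E[T^{1/e}]\le c/8$, where $c=Cn^k$. We modify the program of Proposition 3.4 so that the iteration of $\mathtt{Block}$ with index $i$ performs $(ci)^e$ steps of $M$, using nested loops over $n$ and $i$. Let $R$ again be the number of iterations a copy needs. Then $R>j$ implies $T^{1/e}>cj$, so
$$\sum_{j\ge1}\Pr[R>j]\le\frac{\mathbb E[T^{1/e}]}{c}\le\frac18 .$$
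The proof of (4) now gives $a_m\ge\frac34$ for every $m$. The running time of $\mathtt{Decide}$ is polynomial in $n,u,v_1,\dots,v_L$, so it can be implemented by nested loops over these counters. Every halting run of $M$ is again accepted with probability exactly $\kappa$, and we conclude as in Theorem 2.7. $\square$

## 5. On Simpler Operators and Stricter Observations

Two features of Theorem 2.7 might look accidental. The witnessed loop is more involved than a sampling operator, and programs are allowed to fail. We examine them in turn.

### 5.1. Fixed Samplers

One could try to replace the witnessed loop by operators which draw a counter from a fixed distribution of finite mean, like the geometric sampler of [BDH21]. The cost of a typable program would then be at most the cost of executing all branches of every $\mathtt{pop}$ and $\oplus$. This is a random variable which depends on the input only through its length, and whose mean is polynomial by the induction of Theorem 2.3. No such language is complete.

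**Proposition 5.1.** *There is $\mu\in\mathbf{EPT}_1$ with the following property. Suppose a machine represents $\mu$ in the sense of Definition 2.6, and that on all inputs of length $\ell$ its running time is stochastically dominated by one random variable $D_\ell$. Then $\mathbb E[D_\ell]\ge2^{\ell}/4$.*

*Proof.* Let $K$ be the integer with binary expansion $1x$. Let $\mu(x)$ give probability $2^{-K}$ to the word $1^{2^K}$, and the remaining probability to $\varepsilon$. To sample it, toss coins until the first tail or the $K$-th head, and write the long word in the latter case. The expected time is $O(n)+2^{-K}\cdot O(2^K+Kn)=O(n)$.

A machine representing $\mu$ takes at least $2^K$ steps on $x$ with probability at least $2^{-K-1}$. Hence $\Pr[D_\ell\ge2^K]\ge2^{-K-1}$ for each of the $2^\ell$ values of $K$. Therefore
$$\mathbb E[D_\ell]\ge\sum_K2^{K-1}\Pr[D_\ell\ge2^K]\ge2^\ell/4 .\qquad\square$$

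### 5.2. Observations without Failure

Could some other language compute the members of $\mathbf{EPT}$ exactly, with no failure at all? The following definition retains only what any such language with computable bounds must provide.

**Definition 5.2.** An *exact syntax* is a recursively enumerable set $\mathcal S$ of pairs $(M,k)$ such that $\mathbb E[T_M(x)]\le n^k$ for every pair and every $x$, and such that every $\mu\in\mathbf{EPT}$ is computed by the machine of some pair.

The bounds matter here. Without them, one could run a machine in parallel with a search for an input on which it violates a given bound, and halt as soon as the search succeeds. This standard trick enumerates $\mathbf{EPT}$, but it gives no way of computing a bound on the cost of a given program.

The class $\mathbf{TFZPP}$ [FGJ+25] consists of the total search problems whose solutions have polynomial length, can be checked in polynomial time, and can be found with probability at least $\frac12$ in probabilistic polynomial time. A *reduction* from $\mathsf A$ to $\mathsf B$ is a pair $(f,g)$ of polynomial-time functions such that $g(x,z)$ solves $x$ in $\mathsf A$ whenever $z$ solves $f(x)$ in $\mathsf B$. Standard derandomization hypotheses collapse the class to $\mathbf{FP}$, but it is not known unconditionally to have a complete problem.

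Links between complete problems and enumerations of machines are classical [Sip82, HH88]. What makes one available here is Theorem 2.7, together with Lautemann's method of shifts [Lau83].

**Theorem 5.3.** *There is an exact syntax if and only if $\mathbf{TFZPP}$ has a complete problem.*

*Proof.* In the search problems below, malformed instances have the empty word as their solution.

($\Rightarrow$) Let $\mathcal S$ be an exact syntax. An instance of the problem $\mathsf U$ consists of a pair $(M,k)$, a computation enumerating this pair into $\mathcal S$, a word $x$, and the number $b=2n^k$ in unary. A solution is a sequence of $b$ coins on which $M$ halts on $x$ within $b$ steps. By Markov's inequality, $\mathsf U\in\mathbf{TFZPP}$.

Let $\mathsf A\in\mathbf{TFZPP}$. Repeating its algorithm until a solution is found computes a random function in $\mathbf{EPT}$ which is supported on solutions. Some $(M,k)\in\mathcal S$ computes this function. Every halting run of $M$ has positive probability, so it outputs a solution. Hence $\mathsf A$ reduces to $\mathsf U$.

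($\Leftarrow$) Let $\mathsf U$ be complete, and fix an algorithm solving it in expected polynomial time. Let $P$ be any typable program, and compute $k\geq 1$ with $\mathbb E[T_{M_P}(x)]\le n^k$. Say that $P$ *succeeds* if its output starts with $1$, and let $\lambda(x)$ be the probability of this event. Put
$$b=4n^k,\qquad h=3b,\qquad \ell=hb .$$
View a word of length $\ell$ as $h$ sequences of $b$ coins. Let $G_x\subseteq\{0,1\}^\ell$ consist of the words in which at least one of these sequences makes $M_P$ halt on $x$ with success within $b$ steps.

The density of $G_x$ is at most $h\lambda(x)$. If $\lambda(x)\ge\frac12$, then by Markov's inequality each sequence works with probability at least $\frac14$. In that case, since $b\ge8$, the complement of $G_x$ has density at most $(3/4)^h\le\frac1{2\ell}$.

Let $\mathsf A_P$ be the following problem: given $x$ and $r_1,\dots,r_\ell\in\{0,1\}^\ell$, find $w\in\{0,1\}^\ell$ such that $r_j\mathbin{\mathrm{xor}}w\in G_x$ for every $j$. If $\lambda(x)\ge\frac12$ for all $x$, a random $w$ is a solution with probability at least $\frac12$, so $\mathsf A_P\in\mathbf{TFZPP}$.

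For any pair $(f,g)$ of polynomially clocked deterministic machines, let $M_{P,f,g}$ repeat the following round on input $x$.

1. Run $P$ on $x$. If it outputs $1y$, halt with output $y$.
2. Draw $\vec r=(r_1,\dots,r_\ell)$ uniformly, find a solution $z$ of $f(x,\vec r)$ in $\mathsf U$, and compute $w=g((x,\vec r),z)$. If $w$ does not solve $(x,\vec r)$ in $\mathsf A_P$, halt with output $\varepsilon$.

We claim that every round halts with probability at least $\frac1{4h}$, whatever $P$, $f$ and $g$ are. If $\lambda(x)\ge\frac1{4h}$, the first step ensures this. Otherwise $G_x$ has density less than $\frac14$. A random instance $(x,\vec r)$ then has a solution with probability at most $2^\ell4^{-\ell}\le\frac12$. So the second step, if it is reached, halts with probability at least $\frac12$.

By Wald's identity, the expected running time of $M_{P,f,g}$ is thus at most $n^{k'}$, for some $k'$ computable from $P$, $f$ and $g$. Let $\mathcal S$ consist of all these pairs $(M_{P,f,g},k')$.

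Given $\mu\in\mathbf{EPT}$, Theorem 2.7 provides a typable $P$ representing it. Then $\mathsf A_P\in\mathbf{TFZPP}$, so there is a reduction $(f,g)$ from $\mathsf A_P$ to $\mathsf U$. For this choice the second step never halts, and $M_{P,f,g}$ computes exactly $\mu$. $\square$

Theorem 2.3 remains true if we add instructions which query an arbitrary oracle, since its proof never inspects the store. A diagonalization in the style of [Sip82] shows that no language with this robustness can avoid failure.

**Proposition 5.4.** *Let $\mathcal S$ be a set of pairs $(M,k)$, where $M$ is an oracle machine whose expected running time is at most $n^k$ for every oracle. Then, relative to some oracle, there is a Boolean function computable in expected polynomial time without error which no machine of $\mathcal S$ computes without error.*

*Proof.* For each $\ell$ we choose a bit $\beta_\ell$. The oracle will contain at least half of the words $\beta_\ell w$ with $|w|=\ell$, and no other word of length $\ell+1$. The function $x\mapsto\beta_{|x|}$ is then computed by sampling words of length $|x|+1$ until one is in the oracle.

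We treat the countably many pairs in turn. For $(M,k)$, choose $\ell$ beyond all lengths settled so far and with $(\ell+2)^k\le2^{\ell-1}$. Settle the remaining words of length at most $\ell$ in any admissible way. With the oracle otherwise empty, $M$ has a halting run on $1^\ell$ of at most $(\ell+2)^k$ steps. Choose $\beta_\ell$ different from its output. Then settle length $\ell+1$, and all further lengths up to that of the longest query, using only words which this run does not query. The run keeps its positive probability, and its output is wrong. $\square$

## 6. Conclusions

Expected polynomial time can be captured by a small language with a decidable type discipline, and the correspondence preserves the degree of the polynomial. Soundness comes from a symmetry between a computation and its independent copies, which does the work usually done by a ranking function. Completeness holds exactly under Las Vegas observations, and up to exponentially small error otherwise. Removing that qualification is equivalent to an open problem in structural complexity, and is impossible for languages whose bounds hold for every oracle.

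Our calculus is first order. It is natural to ask whether the witnessed loop can be added to higher-order systems such as those of [DP15, DG26]. The main constraint is that evaluation must remain linear in the counters produced by witnessed loops. Interaction raises a different question. A witness needs an independent restart of the computation, which an environment with state may not allow, and we do not know what should replace it in that setting.
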